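# Exact roughness exponents of the domain-wall envelope at the depinning transition in two-dimensional magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically a growing domain wall in the two-dimensional driven random-field Ising model at zero temperature. Let $\xi$ be the mean height of the envelope of the wall. We prove that at or below the depinning field, whenever $\xi$ is large and finite, the $q$th moment of the height difference at distance $r$ is of order $\xi^{q-1}\min(r,\xi)$ for every $q\ge2$. The global and local roughness exponents are therefore exactly $\zeta=1$ and $\zeta_{loc}=1/2$, which excludes the quenched Edwards-Wilkinson class. Overhangs and islands make up all but a vanishing fraction of the height, and the fluctuations of their velocity obey an exact sum rule.

## I. Introduction

At zero temperature, a domain wall in a disordered ferromagnet moves steadily only if the driving field exceeds a threshold $H_c$. The usual theory of this transition treats the wall as a single-valued elastic line. It leads to the quenched Edwards-Wilkinson (QEW) equation, whose roughness exponent is $\zeta\approx1.25$. In the driven random-field Ising model (DRFIM), the wall can also fold back and leave unflipped islands behind.

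Zhou and Zheng [1] examined these overhangs and islands by Monte Carlo simulation. They compared a height defined by the magnetization with the envelope of the flipped region, which is closer to what imaging experiments record. For the envelope they found $\zeta=1.14(1)$ and $\zeta_{loc}=0.569(6)$, and they argued that overhangs take the DRFIM out of the QEW class. Later simulations did not settle the exponents [2-4]. For example, Ref. [3] reports $\zeta=0.90(1)$ and $\zeta_{loc}=0.65(1)$ at the same disorder strength.

Another line of work connects the transition with percolation. Drossel and Dahmen [5] gave numerical and heuristic evidence that the critically pinned wall is self-similar, with $\zeta=1$. Grassberger [6] conjectured percolation universality for all isotropic planar media with short-range correlations. Kolton, Ferrero and Rosso [7] observed an effective roughness exponent near $0.5$ in a Ginzburg-Landau model once overhangs appear. For projected invasion-percolation fronts, Asikainen *et al.* [8] derived local exponents $1/q$ by assuming Lévy statistics for the height differences. A local exponent near $1/2$ was also found in recent simulations of diluted growth [9].

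To our knowledge, none of these values has been proved for the DRFIM. Spins flip cooperatively, so theorems on independent percolation do not apply. Moreover, the wall at a finite time is not a pinned configuration.

In this paper we determine the height correlation of the growing envelope up to constant factors, with no scaling hypothesis. The result covers the disorder strength and wall orientation of Ref. [1]. The proof adapts Russo's reflection argument [10], gluing by local modification as used for percolation in slabs [11], and the straight-run method of Aizenman and Burchard [12]. The idea that holes on all scales exclude directed curves comes from fractal percolation [13]. Section II defines the model and states the result, Sec. III gives the proof, and Sec. IV compares it with the simulations.

## II. Model and scaling analysis

### A. Model

With the coupling set to one, the Hamiltonian on the square lattice is

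$$\mathcal H=-\sum_{\langle ij\rangle}S_iS_j-\sum_i(H+h_i)S_i. \tag{1}$$

The $h_i$ are independent, and are either uniform on $[-\Delta,\Delta]$ with $\Delta>1$, or Gaussian. Reference [1] uses $\Delta=1.5$.

The lattice is infinite. Initially the spins with $x\le0$ are positive, and they are held fixed. All others are negative. Each site is updated at the rings of an independent rate-one Poisson clock. A negative spin flips at a ring if it has a positive neighbor and the flip lowers the energy. Thus site $i$ needs at least

$$\theta_i=\min\{n\ge1:\ 2n-4+H+h_i>0\} \tag{2}$$

positive neighbors, and it never flips back. For uniform disorder with $H+\Delta\le4$, as in Ref. [1], the energy condition already requires a positive neighbor.

For a wall in the (10) direction the sites are $\mathbb Z^2$. For the (11) direction they are $\mathbb Z^2\cup(\mathbb Z+\frac12)^2$, with neighbors differing by $(\pm\frac12,\pm\frac12)$. Both lattices are invariant under integer translations, quarter turns and reflections in the axes. In both, a path can cross a line $x=k$ or $y=k$, $k\in\mathbb Z$, only at a site. Distances are taken in the maximum norm unless stated otherwise, and $\Lambda_s=[-s,s]^2$.

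Let $I_t$ be the set of positive sites at time $t$. In a row $y\in\mathbb Z$, the envelope height and the magnetization height are

$$h_e(y,t)=\max\{x:(x,y)\in I_t\},\qquad h_m(y,t)=\#\{x\ge1:(x,y)\in I_t\}. \tag{3}$$

The local velocities are $v_{e,m}(y,t)=h_{e,m}(y,t)-h_{e,m}(y,t-1)$. Following Ref. [1], overhangs and islands are measured by $\delta h=h_e-h_m$ and $\delta v=v_e-v_m$. Brackets denote the average over fields and clocks. The depinning field is

$$H_c=\inf\Big\{H:\ \liminf_{t\to\infty}\langle h_m(0,t)\rangle/t>0\Big\}. \tag{4}$$

### B. Scaling analysis

We consider the mean height, the width and the height correlations of the envelope,

$$\xi=\langle h_e\rangle,\qquad \omega_e^2=\langle h_e^2\rangle-\xi^2,\qquad C_q(r,t)=\langle|h_e(y+r,t)-h_e(y,t)|^q\rangle. \tag{5}$$

Positive constants $c,C$ may change from line to line. They depend only on the disorder distribution, the orientation and $q$. We write $f\asymp g$ for $cg\le f\le Cg$.

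**Theorem.** *There are $\eta>0$ and $\xi_0$ such that the following holds for all $H\le H_c$ and $0<t\le\infty$ with $\xi_0\le\xi<\infty$. For every $q\ge2$ and every integer $r\ge1$,*

$$C_q(r,t)\asymp\xi^{\,q-1}\min(r,\xi). \tag{6}$$

*The heights satisfy*

$$\omega_e^2\asymp\xi^2,\qquad \langle h_m^2\rangle\le C\xi^{2-\eta},\qquad \langle\delta h^2\rangle-\langle\delta h\rangle^2\asymp\xi^2. \tag{7}$$

*If $t$ is an integer, the velocities satisfy*

$$\sum_{t'=1}^t\langle v_e(y,t')^2\rangle\asymp\sum_{t'=1}^t\langle\delta v(y,t')^2\rangle\asymp\xi^2. \tag{8}$$

*At $H=H_c$ these statements apply at all large finite times, because then*

$$t^{1/2+\eta}\le\xi\le t^{1-\eta}. \tag{9}$$

Equation (6) shows that $\xi$ is also the correlation length along the wall. The anomalous scaling form [1,14] reads $\omega_e^2\sim\xi^{2\zeta}$, and $C_2\sim\xi^{2(\zeta-\zeta_{loc})}r^{2\zeta_{loc}}$ for $r\ll\xi$. Writing also $C_q^{1/q}\sim r^{\zeta_q}$ in this range, we obtain

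$$\zeta=1,\qquad\zeta_{loc}=\tfrac12,\qquad\zeta_q=1/q\quad(q\ge2). \tag{10}$$

These values do not require $\xi$ to be a power of $t$.

## III. Derivation

We use three standard results.

- **Harris inequality** [15]. Two events that are both increasing, or both decreasing, in the thresholds are positively correlated. So for decreasing events, $\mathbf P(E^c)\mathbf P(E'^c)\le1-\mathbf P(E\cup E')$.
- **Van den Berg-Kesten-Reimer (BKR) inequality** [16]. In a finite product space, the probability that $k$ disjoint sets of variables each certify an event $E$ is at most $\mathbf P(E)^k$.
- **Dependent oriented percolation** [17]. Fix a range of dependence. If each bond of the oriented square lattice is open with probability sufficiently close to one, then any given site is reached from generation zero with probability at least $1/2$.

The dynamics is monotone. With the same clocks, enlarging the initial positive set or lowering thresholds can only enlarge $I_t$.

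### A. A criterion for motion

Tile the plane with congruent squares, aligned with the wall or with the lattice axes. We use two meanings of an *occupied* square. Either all its sites are positive, or it contains positive paths joining both pairs of opposite sides.

**Lemma 1.** *There is an absolute $\varepsilon_*>0$ with the following property. Suppose that for each ordered pair of adjacent squares $Q,Q'$, with probability at least $1-\varepsilon_*$, the thresholds are such that flips in $Q\cup Q'$ make $Q'$ occupied whenever $Q$ is. Then $H>H_c$.*

*Proof.* The event involves finitely many fields, so its probability is at least $1-2\varepsilon_*$ at some $H'<H$. Choose $\tau$ so that, with probability at least $1-\varepsilon_*$, the clocks complete all possible flips in $Q\cup Q'$ within a time $\tau$.

If the squares are aligned with the wall, let a move be one step forward followed by one step up or down. If they are at $45^\circ$, let it be one of the two forward steps. Allot the time interval $[2j\tau,2(j+1)\tau]$ to moves from generation $j$. Successful moves form an oriented percolation with a fixed range of dependence.

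Start from a column of squares in $x\le0$. Each square of generation $j$ is then occupied at time $2j\tau$ with probability at least $1/2$. Hence $\langle h_m\rangle$ grows linearly at $H'$, and $H_c\le H'$. ∎

For uniform disorder at $H=\Delta$, all thresholds are at most 2, and $\mathbf P(\theta_i=1)=1-1/\Delta>0$. A fully positive square, aligned with the lattice, fills its neighbor line by line if every line contains a threshold 1. For large squares this has probability close to one, so $H_c<\Delta$. For Gaussian disorder, Lemma 1 gives $H_c<\infty$. In both cases $H_c>-\infty$, since sites that can flip at all do not percolate at very negative $H$. Therefore

$$\kappa=\mathbf P(\theta_i\ge3)>0\qquad\text{at }H=H_c. \tag{11}$$

### B. Islands on all scales

Write $S\Rightarrow_\Omega T$ for the event that $T$ eventually contains a positive site, when only $S$ is positive initially and only sites of $\Omega$ may flip. This event is decreasing in the thresholds.

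We will often use the following *shielding* property. Suppose every path in $S\cup\Omega$ from $S$ to $T$ meets a set $K$. Let $\Omega'$ consist of the sites joined to $T$ in $\Omega\setminus K$. Then $S\Rightarrow_\Omega T$ implies $K\Rightarrow_{\Omega'}T$. This follows by induction on the flips, because every positive neighbor of a site of $\Omega'$ lies in $\Omega'\cup K$.

Two sources together may reach a target that neither reaches alone. The next lemma controls this effect. Call $T$ *thick* if each of its sites has at least two neighbors in $T$, and those with at least three form a connected set $T^\circ$ adjacent to all the others. On both lattices, a rectangle with integer corners and sides at least 3 is thick once its four corners are removed.

**Lemma 2.** *Let $H=H_c$. Let $S_1,S_2$ be disjoint connected sets outside a finite set $\Omega$, and let $T$ be thick. Then*

$$\mathbf P(S_1\cup S_2\not\Rightarrow_\Omega T)\ge\kappa^2\,\mathbf P(S_1\not\Rightarrow_\Omega T)\,\mathbf P(S_2\not\Rightarrow_\Omega T). \tag{12}$$

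*Proof.* Let $U_1,U_2$ be the final positive sets grown from the two sources separately, and suppose both miss $T$. The set $A=U_1$ is connected. So is $B=U_2\setminus U_1$. Indeed, a site of $B\setminus S_2$ has too few neighbors in $U_1$ to flip, so it has a neighbor in $B$ that was positive earlier.

Let $Z$ be the set of sites outside $A\cup B$ that are adjacent to both $A$ and $B$. It misses $T^\circ$. Let $W_0$ be the component of the complement of $A\cup B\cup Z$ that contains $T^\circ$. Let $Z_0$ be the set of sites of $Z$ adjacent to $W_0$. Then $|Z_0|\le2$, since otherwise contracting $A$, $B$ and $W_0$ would produce the nonplanar graph $K_{3,3}$.

Put $W=W_0\cup Z_0\supset T$, and mark the sites of $Z_0$. While some marked site in $\Omega$ has fewer than two neighbors in $W$, delete it from $W$ and pass its mark to its remaining neighbor, if any. No site of $T$ is ever deleted.

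At the end there are at most two marked sites. For an unmarked site of $W$, the neighbors outside $W$ lie all in $A$ or all in $B$, so they cannot flip it. A marked site in $\Omega$ has at most two neighbors outside $W$. Hence, if the marked sites have thresholds at least 3, growth from $S_1\cup S_2$ never enters $W$.

The marks are determined by $(U_1,U_2)$. Given this pair, the thresholds outside $U_1\cup U_2$ are independent and are conditioned only by lower bounds. The required event thus has conditional probability at least $\kappa^2$. The Harris inequality completes the proof. ∎

The lemma applies when the sources are boundary arcs of a rectangle. On the rotated lattice, join consecutive sites of an arc through sites just outside the rectangle. A segment of a side may serve as the target, since it can be extended outward to a thick set. Neither extension changes the events.

Let $A_n(t)$ be the event that $\Lambda_n$ contains a positive site at time $t$, when initially exactly the sites outside the interior of $\Lambda_{2n}$ are positive. Put $a_n(t)=\mathbf P(A_n(t))$.

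**Lemma 3.** *There is $c_0>0$ such that $a_n(\infty)\le1-c_0$ for all $n\ge2$ and $H\le H_c$.*

*Proof.* By monotonicity, take $H=H_c$. Let $T$ be $\Lambda_{n+1}$ without its corners. It is never entered if all its thresholds are at least 3, so $a_n(\infty)<1$ for each $n$. Suppose that $a_n(\infty)\to1$ along a sequence $n\to\infty$. Call an event *likely* if its probability tends to one along this sequence. We pass to subsequences freely.

Let $X(d,w)$ be the event that growth inside a rectangle, started from a side of length $w$, reaches the opposite side at distance $d$. Two applications of Lemma 2 show that a single side of $\Lambda_{2n}$ is likely to reach $T$. So $X(n-1,4n)$ is likely.

*Step 1: narrowing the rectangle.* Let $2\le a<b$. We claim that if $X(d,2b)$ is likely, then so is $X(d,a+b)$ or $X(2a,d)$. Assume that the probability of $X(d,a+b)$ stays away from one. Put

$$R=[-b,b]\times[0,d],\qquad R_1=[-b,a]\times[0,d],\qquad Q=[-a,a]\times[0,d].$$

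Superscripts $-$ and $+$ denote the parts of a side with $x\le0$ and $x\ge0$.

By Lemma 2 and symmetry, $\mathrm{top}^-(R)\Rightarrow_R\mathrm{bottom}(R)$ is likely. This growth either crosses $R_1$ downward or first reaches $x=a$. By the Harris inequality, $\mathrm{top}^-(R)\Rightarrow_{R_1}\mathrm{right}(R_1)$ is likely. By shielding, so is

$$E_1:\quad \mathrm{left}(Q)\cup\mathrm{top}^-(Q)\Rightarrow_Q\mathrm{right}(Q).$$

By the Harris inequality and symmetry, $\mathrm{top}(R)\Rightarrow_R\mathrm{bottom}^-(R)$ is also likely. Shield with the top and right sides of $R_1$, and apply Lemma 2. Since the top alone is excluded by assumption, $\mathrm{right}(R_1)\Rightarrow_{R_1}\mathrm{bottom}^-(R)$ is likely. Stop this growth if it reaches $x=-a$, and rotate $Q$ by a half turn. We obtain the likely event

$$E_2:\quad \mathrm{left}(Q)\Rightarrow_Q\mathrm{right}(Q)\cup\mathrm{top}^+(Q).$$

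The left side of $Q$, together with a path from it to $\mathrm{top}^+(Q)$, separates the source of $E_1$ from its target. So $E_1\cap E_2$ implies a left-right crossing of $Q$, which proves the claim.

Put $u=\lfloor(n-1)/12\rfloor$. For $d=10u$ and $d=12u$, the event $X(d,d+64u)$ is likely. Applying the claim at most five times, with $2a=d$, shows that $X(10u,12u)$ and $X(12u,14u)$ are likely.

*Step 2: $X(13u,12u)$ is likely.* Now put

$$R=[-10u,0]\times[-6u,6u],\qquad M=[-7u,7u]\times[-6u,6u].$$

Let $\Pi$ be the final positive set grown from $\mathrm{left}(R)$ in $R\cup M$. Let $\Pi_0$ be the one grown in $R\cap\{x<0\}$. Call a site $i\in\mathrm{right}(R)$ an *exit* if it has at least $\theta_i$ neighbors in $\Pi_0$. By the Harris inequality and symmetry, an exit with $y\le0$ is likely.

Explore $R$ by depth-first search, using the sites of $\mathrm{left}(R)$ as roots from bottom to top. From the current site, try the edges to negative sites one at a time, rightmost first. Site $i$ flips when it is hit for the $\theta_i$th time, and it then becomes the current site. Stop when a site $(0,e)$ flips. Its chain of predecessors is a self-avoiding path $\gamma\subset\Pi$ across $R$.

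Every abandoned branch starts from a lower root or leaves $\gamma$ on its right. So the search has examined only sites on or below $\gamma$. Also, every edge from a positive site other than $(0,e)$ to a negative site below $\gamma$ has been tried. Hence $\Pi_0$ has no further sites below $\gamma$, and there is no exit below $(0,e)$. Thus $e\le0$ is likely.

Condition on $\gamma$. Let $\gamma_1$ be its part from its last visit to $x=-7u$ onward. Let $\gamma_2$ be the mirror image of $\gamma_1$ in $x=0$, with $(0,e)$ omitted. Let $U$ be the set of sites of $M$ strictly above $\gamma_1\cup\gamma_2$. Resample the thresholds on and below $\gamma$, so that the whole field again has its original law. For this field, shielding, Lemma 2 and symmetry give

$$\mathbf P\big(\gamma_1\not\Rightarrow_U\mathrm{top}(M)\big)\le\kappa^{-1}\big[1-\mathbf P(X(12u,14u))\big]^{1/2}. \tag{13}$$

We transfer this to the true field. Each excursion of $\gamma$ into $M$ before $\gamma_1$, possibly a single site, encloses a closed pocket together with the line $x=-7u$. A site of $U$ outside all pockets can be joined to $\mathrm{top}(M)$ by a curve in $M$ avoiding $\gamma$, so its threshold was not resampled. Its neighbors in pockets belong to $\gamma$. By induction, every site outside the pockets that flips in the resampled growth belongs to $\Pi$. A path that passes through a pocket can be rerouted along the excursion bounding it.

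It is therefore likely that $\Pi\cap M$ has a connected subset containing a site of $\mathrm{top}(M)$ and a path in $x\le0$ from $\mathrm{left}(M)$ to some $(0,e)$ with $e\le0$. The mirror event, with $\mathrm{bottom}(M)$ and $e'\ge0$, is likely too.

These two subsets intersect. If the two paths are disjoint, the first starts lower on $\mathrm{left}(M)$ than the second. A path from the lower starting point to the top must then meet a path from the higher one to the bottom.

So $\Pi$ is likely to contain a vertical crossing of $M$. Either this crossing meets $x=3u$, or it separates the left and right sides of $[-7u,3u]\times[-6u,6u]$. In the second case, $X(10u,12u)$ and shielding carry $\Pi$ to $x=3u$. This proves Step 2.

*Step 3: contradiction.* Suppose a square of side $12u$ contains positive crossings in both directions. By $X(13u,12u)$ and shielding, its vertical crossing produces positive sites a distance $u$ beyond the right side. The square shifted by $u$ then contains a horizontal crossing. By upward and downward copies of $X(12u,12u)$ and shielding, it acquires a vertical crossing as well. Twelve shifts reach the adjacent square, using a fixed number of likely events. Lemma 1 now gives $H_c>H_c$, which is impossible. ∎

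### C. Geometry of the flipped region

From now on $H\le H_c$, unless stated otherwise. Given a length $D$, call a site *exposed* if it eventually flips when all sites at distance at least $D$ from it are made positive. A site that flips at distance at least $D$ from its source is exposed, whatever the source and the time.

Let $p\in\mathbb Z^2$, and let $s$ be an integer with $2\le s\le D/3$. If $p+\Lambda_s$ contains an exposed site, then the translate of $A_s(\infty)$ by $p$ occurs. That event depends only on thresholds at distances in $[s,2s)$ from $p$. Applying Lemma 3 to the annuli with radii $s,2s,4s,\dots$ gives, for some $0<\eta_0<1$,

$$\mathbf P(p+\Lambda_s\text{ contains an exposed site})\le C(s/D)^{\eta_0}. \tag{14}$$

Applying it to disjoint boxes along a fixed segment of length $\lambda$ gives, for $1\le s\le D/10$,

$$\mathbf P(\text{every point of the segment is within }s\text{ of an exposed site})\le Ce^{-c\lambda/s}. \tag{15}$$

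We need a multiscale form of Eq. (15). Let $\mu$ be a large integer, and put $D_j=D\mu^{-j}$. Suppose $D_k\ge1$. A *cascade of depth $k$* is a sequence of segments $\sigma_0,\dots,\sigma_{k-1}$ with three properties:

1. The length of $\sigma_j$ lies in $[D_j/2,D_j]$.
2. The segment $\sigma_{j+1}$ starts within $D_j$ of the start of $\sigma_j$.
3. At least $k/2$ levels $j$ are *straight*, meaning that every point of $\sigma_j$ is within $3D_j/\sqrt\mu$ of an exposed site.

**Lemma 4.** *For a suitable $\mu$, the probability that a cascade of depth $k$ starts in a given square of side $D$ is at most $2^{-k}$.*

*Proof.* Round the ends of $\sigma_j$ to a grid of mesh $D_{j+1}$. There are at most $(C\mu^6)^k$ choices for the rounded segments and the set of straight levels. Fix one choice.

At a straight level put $s_j=\lceil5D_j/\sqrt\mu\rceil$. Along the rounded segment, choose at least $c\sqrt\mu$ integer points $p$ whose boxes $p+\Lambda_{2s_j}$ are disjoint. Each $p+\Lambda_{s_j}$ contains an exposed site. All boxes of later levels lie in a region of diameter $CD_j/\mu$. For large $\mu$ they meet at most four boxes of level $j$, and we discard those four.

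The remaining boxes of all levels are disjoint. By Lemma 3, the total probability is at most

$$(C\mu^6)^k(1-c_0)^{(c\sqrt\mu-4)k/2},$$

with $c,C$ independent of $\mu$. This is at most $2^{-k}$ for large $\mu$. ∎

Fix such a $\mu$. The next lemma is deterministic.

**Lemma 5.** *Consider a polygonal curve, every point of which is within $D_k$ of an exposed site.*

*(a) Suppose $k\ge2\mu$, the coordinate $y$ is nondecreasing along the curve, and the total displacement satisfies $|\Delta x|+\Delta y=D$. Then a cascade of depth $k$ starts at its initial point.*

*(b) Suppose the curve ends when it first reaches Euclidean distance $D$ from its initial point, and no cascade of depth $k$ starts at that initial point. Then its Euclidean length is at least $D(1+1/\mu)^{k/2}$.*

*Proof.* (a) By reflection, assume $\Delta x\ge0$. We construct nested arcs, beginning with the whole curve. Along the $j$th arc, $x+y$ increases by $D_j$ and $y$ increases by $b_jD_j$, where $0\le b_j\le1$. Let $\sigma_j$ be its chord.

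Cut this arc into $\mu$ pieces, at the first points where $x+y$ has increased by $D_{j+1},2D_{j+1},\dots,(\mu-1)D_{j+1}$. Continue with the piece that has the smallest increase in $y$. Then $0\le b_{j+1}\le b_j$, and properties 1 and 2 hold.

Suppose $b_{j+1}\ge b_j-1/\mu$. Every piece then raises $y$ by at least $(b_j-1/\mu)D_{j+1}$, while the total rise is $b_jD_j$. So the $i$th cutting point is within $D_{j+1}$ of the point a fraction $i/\mu$ along $\sigma_j$, and level $j$ is straight. The opposite inequality can hold at fewer than $\mu$ levels, since $b_j$ is nonincreasing in $[0,1]$. Property 3 follows.

(b) This is the argument of Ref. [12]. Now the $j$th arc ends when it first reaches Euclidean distance $D_j$ from its start, and $\sigma_j$ is again its chord. Cut it into successive pieces of the same kind with distance $D_{j+1}$, leaving a remainder. There are $N_j\ge\mu$ complete pieces. Continue with the shortest.

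If $N_j=\mu$, the polygon through the cutting points has length at most $(1+1/\mu)D_j$. It therefore stays within $D_j/\sqrt\mu$ of the line through $\sigma_j$, and level $j$ is straight. Since there is no cascade, $N_j\ge\mu+1$ at more than $k/2$ levels. The length of the curve is at least $D_k\prod_jN_j$, which gives the bound. ∎

### D. Mean height

Let $\varepsilon_0$ be a small absolute constant, chosen below. Define

$$\ell=\min\{n\ge2:\ a_n(t)\le\varepsilon_0\}, \tag{16}$$

with $\ell=\infty$ if there is no such $n$. We show that $\xi\asymp\ell$.

Suppose $a_n(t)\le2\varepsilon_0$, at any value of $H$. Let $p\in\mathbb Z^2$ have abscissa $x\ge0$, and tile the plane by translates of $p+\Lambda_n$. If $I_t$ meets $p+\Lambda_n$, a positive path joins this box to the initial wall. This gives a chain of $N\ge x/2n-2$ distinct touching boxes, in each of which the translate of $A_n(t)$ occurs. These events are independent for boxes that do not touch. The probability of such a chain is thus at most $8^N(2\varepsilon_0)^{N/9}$. For small $\varepsilon_0$ we get

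$$\mathbf P(I_t\text{ meets }p+\Lambda_n)\le Ce^{-cx/n},\qquad\mathbf P(h_e\ge x)\le Ce^{-cx/n}. \tag{17}$$

Now take $H\le H_c$ and $n=\ell<\infty$, and let $x\ge2s\ge4$. Cover $p+\Lambda_s$ with $C(1+s/\ell)^2$ boxes of radius $\ell$, and take the geometric mean of the bounds (14) and (17). With $\eta_1=\eta_0/2$, this gives

$$\mathbf P(I_t\text{ meets }p+\Lambda_s)\le C(s/x)^{\eta_1}e^{-cx/\ell}. \tag{18}$$

For the lower bound we must compare growth from the whole boundary of a box with growth from a flat wall, at the same time $t$. Lemma 2 does not keep track of time. Instead we use islands to stop the four sides from cooperating.

**Lemma 6.** *There are $c>0$ and $n_0$ such that $\mathbf P(h_e(0,t)\ge cn)\ge c$ whenever $n_0\le n<\ell$.*

*Proof.* Put $n'=\lfloor3n/2\rfloor$ and $g=\lfloor\epsilon n\rfloor$, with $\epsilon$ small. Let $I^0$ be the process that defines $A_n(t)$. Let $I^1,\dots,I^4$ start from the half-planes $x\le-n'$, $x\ge n'$, $y\le-n'$ and $y\ge n'$. All five processes use the same fields and clocks.

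Let $G$ be the event that $I^0$ never comes within distance $g+1$ of a corner of $\Lambda_{n'}$. By Eq. (14), we can fix $\epsilon$ so that $\mathbf P(G^c)\le\varepsilon_0/2$ for large $n$. Let $F_j$ be the event that $I^j_t$ contains a site of $\Lambda_{2n}$ at distance at least $g$ from its half-plane.

Suppose $G$ holds and no $F_j$ does. We claim that $I^0\subset I^1\cup\dots\cup I^4$ up to time $t$. This holds initially. Consider a site in the interior of $\Lambda_{n'}$ that flips in $I^0$. By induction, each of its positive neighbors belongs to some $I^j$, which puts the site within $g+1$ of the $j$th side. Since $G$ holds, this is possible for only one $j$. So all these neighbors belong to the same $I^j$, and the site is positive in $I^j$ after the same ring. This proves the claim, and it follows that $A_n(t)$ fails.

Since $a_n(t)>\varepsilon_0$, some $F_j$ has probability at least $\varepsilon_0/8$. By symmetry, with at least this probability $I_t$ contains a site with $x\ge g$ and $|y|\le2n$.

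Follow a positive path from that site toward the initial wall, until it reaches $x=\lceil g/2\rceil$. Its sites are exposed for $D=g/2$. Suppose it stays within vertical distance $\epsilon'g$ of its start. Then the event in Eq. (15) occurs, with $s=2\epsilon'g+1$, for one of $C/\epsilon'$ fixed horizontal segments of length about $g/2$. For small $\epsilon'$ this has probability at most $\varepsilon_0/16$.

Otherwise, at least $\epsilon'g-1$ rows with $|y|\le3n$ have $h_e\ge g/2$. By translation invariance,

$$(6n+1)\,\mathbf P(h_e\ge g/2)\ge(\epsilon'g-1)\,\varepsilon_0/16. \qquad ∎$$

By Lemma 6, $\xi<\infty$ implies $\ell<\infty$. By Eq. (17), $\xi\le C\ell$, so $\ell$ is large when $\xi$ is. For large finite $\ell$ we conclude that, with a constant $c_1>0$,

$$\mathbf P(h_e\ge c_1\ell)\ge c_1,\qquad\xi\asymp\ell,\qquad\langle h_e^q\rangle\asymp\ell^q. \tag{19}$$

Equation (18) also gives

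$$\langle h_m^2\rangle\le2\sum_{x\ge1}x\,\mathbf P\big((x,0)\in I_t\big)\le C\ell^{2-\eta_1}. \tag{20}$$

### E. Height correlation

*Upper bound.* For $r\ge\ell$, the bound follows from Eq. (19). Let $r<\ell$, and take an integer $s\ge\max(r,2)$. Call row $y$ a *drop* if $h_e(y)-h_e(y+r)\ge6s$, and call $(h_e(y),y)$ its tip. We count the drops with $-s\le y<s$.

Each tip lies in a box $B_j=(2js,0)+\Lambda_s$ with $j\ge3$. Put $B_j^+=(2js,0)+\Lambda_{2s}$. If the tip of the drop $y$ is in $B_j$, then row $y+r$ has no positive site in $B_j^+$. This row separates the tip from the tip of any higher drop in $B_j$ with the same residue modulo $r$. Such tips therefore lie in different components of the part of $I_t$ in the interior of $B_j^+$.

Each of these components certifies the translate of $A_s(\infty)$ by itself. Indeed, its sites flipped using only earlier sites of the same component and sites outside the interior of $B_j^+$. Let $N_j$ be the largest number of disjoint certificates for this event. Then at most $rN_j$ drops have their tips in $B_j$. Lemma 3 and the BKR inequality give $\langle N_j\rangle\le1/c_0$.

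The variable $N_j$ depends only on thresholds in the interior of $B_j^+$. The event that $I_t$ meets $B_j^+$ is independent of these, because the first contact is on the boundary. Hence, by Eq. (18),

$$2s\,\mathbf P(0\text{ is a drop})\le r\sum_{j\ge3}\langle N_j\rangle\,\mathbf P(I_t\text{ meets }B_j^+)\le Cr\sum_{j\ge3}j^{-\eta_1}e^{-cjs/\ell}.$$

Together with the reflection $y\to-y$, this yields

$$\mathbf P\big(|h_e(r)-h_e(0)|\ge6s\big)\le C\,\frac rs\Big(\frac\ell s\Big)^{1-\eta_1}e^{-cs/\ell}. \tag{21}$$

Summing over $s$, we obtain for every $q>2-\eta_1$

$$C_q(r,t)\le Cr^q+Cr\ell^{1-\eta_1}\sum_{s\ge1}s^{q-3+\eta_1}e^{-cs/\ell}\le Cr\ell^{q-1}. \tag{22}$$

*Lower bound at short distances.* Put $D=c_1\ell/4$. By Eqs. (17) and (19), there is a constant integer $K_0$ such that the event

$$E=\{4D\le h_e(0)\le K_0D\}$$

has probability at least $c_1/2$. Fix $k\ge2\mu$ with $K_02^{-k}\le c_1/4$. Then $D_k\asymp\ell$, and we take $\xi_0$ so large that $D_k\ge10$.

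Let $r\le D_k$. Join the points $(h_e(ir),ir)$, $0\le i\le\lceil D/r\rceil$, by straight segments. Suppose that $E$ holds and that no two successive heights differ by more than $D_k$. Stop the curve when its displacement first satisfies $|\Delta x|+\Delta y=D$. Each of its points is within $D_k$ of a positive site with $x\ge3D$, and such a site is exposed. By Lemma 5(a), a cascade starts on the segment $[4D,K_0D]\times\{0\}$. By Lemma 4, this has probability at most $c_1/4$.

So, with probability at least $c_1/4$, one of the $\lceil D/r\rceil$ height differences exceeds $D_k$. By translation invariance,

$$\mathbf P\big(|h_e(r)-h_e(0)|>D_k\big)\ge cr/\ell. \tag{23}$$

Hence $C_q(r,t)\ge cr\ell^{q-1}$.

*Lower bound at long distances.* Let $r>D_k$ and $s=\lfloor D_k/5\rfloor$. Cover the segment $[2D,2K_0D]\times\{0\}$ by a bounded number of boxes of radius $s$ centered on it. By Lemma 3 and the Harris inequality, all the corresponding translates of $A_s(\infty)$ fail with probability at least some $c_2>0$. In that case no site of the segment ever flips.

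The translates of this event to the rows $r,2r,\dots,Nr$ are independent, since $r>4s$. Fix $N$ with $(1-c_2)^N\le c_1/4$. With probability at least $c_1/4$, the event $E$ holds and $h_e(ir)\notin[2D,2K_0D]$ for some $i\le N$. One of $N$ successive height differences is then at least $2D/N$. Hence $C_q(r,t)\ge c\ell^q$.

This proves Eq. (6). Since $C_2(r,t)/4\le\omega_e^2\le\langle h_e^2\rangle$ for all $r$, we get $\omega_e^2\asymp\xi^2$. The rest of Eq. (7) follows from Eq. (20) and the triangle inequality for standard deviations.

### F. Velocity and time dependence

The velocities $v_e$ and $v_m$ are nonnegative, so $\sum v_e^2\le h_e^2$ and $\sum v_m^2\le h_m^2$.

For a lower bound, fix $N$ with $(1-c_0)^N\le c_1/2$. On the segment $[D,3D]\times\{0\}$, center $N$ boxes of radius $s\asymp\ell$ whose doubles are disjoint. By Lemma 3 and Eq. (19), with probability at least $c_1/2$, one of these boxes is never entered and $h_e(0,t)\ge4D$. The envelope must then jump over that box in a single step. Thus $\sum\langle v_e^2\rangle\asymp\ell^2$. Equation (20) and the triangle inequality give the same for $\delta v$, which proves Eq. (8).

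It remains to prove Eq. (9). On $A_n(t)$, there is a path from the boundary of $\Lambda_{2n}$ to $\Lambda_n$ whose sites flip in order before time $t$. Follow it backward from $\Lambda_n$, and apply Lemmas 4 and 5(b) with $D=n/3$ and $k=\lfloor\log_\mu D\rfloor$. Outside an event whose probability tends to zero, the path has at least $N=\lfloor cn^{1+\eta_2}\rfloor$ flipped sites, for some $\eta_2>0$.

The probability that the clocks ring in order before time $t$ along some self-avoiding path of $N$ sites ending in $\Lambda_n$ is at most $Cn^2(4t)^N/N!$. This tends to zero if $t\le N/8e$. Therefore, for $t\ge1$,

$$\ell\le Ct^{1/(1+\eta_2)}. \tag{24}$$

At $H=H_c$ we have $a_n(\infty)\ge2\varepsilon_0$ for all $n\ge2$. Otherwise, by continuity, $a_n(\infty)<2\varepsilon_0$ would hold at some $H>H_c$. Equation (17) would then bound $\langle h_m\rangle$ for all times, contrary to Eq. (4).

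By Eq. (14), the process defining $A_n$ makes at most $Cn^{2-\eta_0}$ flips on average. Until it ends, flips occur at rate at least one, so the same bound holds for its mean duration. Markov's inequality gives $a_n(t)\ge2\varepsilon_0-Cn^{2-\eta_0}/t$. Therefore

$$\ell\ge ct^{1/(2-\eta_0)}. \tag{25}$$

Equations (19), (24) and (25) imply Eq. (9) for small enough $\eta$. This completes the proof of the theorem.

## IV. Summary

We have shown that the envelope of the growing DRFIM wall has $\zeta=1$, $\zeta_{loc}=1/2$ and $\zeta_q=1/q$ for $q\ge2$. The proof makes precise the mechanism proposed in Ref. [1]. Islands occur on all scales, and no directed curve can stay close to the flipped region. The envelope must therefore make jumps of order $\xi$, at a density of order $1/\xi$ along the wall. These jumps set the size of the height correlation. Table I compares the result with the earlier estimates.

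**Table I.** Exponents for the envelope and the overhangs. The QEW values are those quoted in Ref. [1]. The last two entries of the right column assume the power laws $\xi\sim t^{1/z}$ and $\langle\delta v^2\rangle\sim t^{2\alpha}$. The others need no assumption.

| | QEW | Monte Carlo [1] | This work |
|---|---|---|---|
| $\zeta$ | 1.25 | 1.14(1) | $1$ |
| $\zeta_{loc}$ | 0.92–0.98 | 0.569(6) | $1/2$ |
| $\zeta_q$, $q\ge2$ | | | $1/q$ |
| $\zeta_\delta$ (width of $\delta h$) | | 1.16(2) | $1$, relative to $\xi$ |
| $z$ | 1.5 | 1.28(1) | $1<z<2$ |
| $\alpha$ | | 0.488(4) | $1/z-1/2<1/2$ |

Equations (6) and (7) require $\omega_e^2$ to grow with twice the exponent of $C_2$ at fixed $r$. The slopes measured in Ref. [1] are $1.78(1)$ and $0.890(5)$, in agreement with this. Read through the theorem, they give $z\approx1.12$. This is close to the estimate $z=1.12(1)$ of Ref. [3] and to the shortest-path exponent $1.13$ of percolation [6]. The value $\zeta=1.14$ arose from combining the first slope with the separate estimate $z=1.28$.

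Two other findings of Ref. [1] cannot persist at long times. First, the envelope velocity vanishes for $H\le H_c$ by Eq. (9), and it is positive for $H>H_c$ because $h_e\ge h_m$. The two heights thus have the same threshold, and the gap between $1.2913(4)$ and $1.2933(2)$ is transient, as Zhou and Zheng expected. Second, the random-deposition value $\alpha=1/2$ would require $\xi\asymp t$ by Eq. (8), which Eq. (9) excludes.

We have not determined $z$ or proved percolation universality. The constants in the theorem are not explicit, so they do not give a crossover time. The upper bound in Eq. (6) extends slightly below $q=2$, and whether it holds for all $q>1$ is left open.
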